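\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator*{\argmax}{argmax}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of asymptotic normality for $L_1$-tests\\ of equality of monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durot, Groeneboom and Lopuha\"a proposed two $L_1$-statistics for deciding whether $J$ monotone
functions coincide, and showed that they are asymptotically normal under the null hypothesis.
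We give a short, self-contained proof. Each inverse process is compared, in a single step, with the
location of the maximum of Brownian motion with parabolic drift, and Brownian bridges are handled
by conditioning. The proof works under weaker assumptions than the original one. It also shows that
the centering of the pooled statistic can always be taken independent of the sample size.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
A standard way to estimate a decreasing function is to differentiate the least concave majorant of
an estimator of its primitive. For a density this gives the Grenander estimator, and the same recipe
applies to regression curves and hazard rates. The $L_1$-error of such an estimator is of order
$n^{-1/3}$ and has Gaussian fluctuations of order $n^{-1/2}$. This was found by
Groeneboom~\cite{G85}, whose approach through the inverse process we also follow, and was proved in
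detail by Groeneboom, Hooghiemstra and Lopuha\"a~\cite{GHL99}. The regression model is treated
in~\cite{D02}, $L_p$-errors in~\cite{KL05}, and a general setting based on strong approximation
in~\cite{D07}; see~\cite{DL18} for a survey.

Durot, Groeneboom and Lopuha\"a~\cite{DGL13} built on this work to test whether decreasing functions
$f_1,\ldots,f_J$ on $[a,b]$ are equal. Given Grenander-type estimators
$\widehat f_{n1},\ldots,\widehat f_{nJ}$ from independent samples and a pooled estimator
$\widehat f_{n0}$, they introduced
\begin{equation}
\label{eq:def S}
S_{n1}=\sum_{1\leq i<j\leq J}\int_a^b|\widehat f_{ni}(t)-\widehat f_{nj}(t)|\,\md t,
\qquad
S_{n2}=\sum_{j=1}^J\int_a^b|\widehat f_{nj}(t)-\widehat f_{n0}(t)|\,\md t.
\end{equation}
Their main results, Theorems~1 and~2, give the limit laws of these statistics under the null
hypothesis. We know of no other proof than theirs, which has three long parts. The passage from the
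data to a Gaussian process rests on a bound for the probability that the inverse process jumps in a
short interval. The passage from Brownian bridge to Brownian motion uses joint convergence of the
slopes, a mixing inequality, and a result on common local maxima of correlated Brownian motions.
Further approximations then lead to locally dependent variables, to which the method of big and
small blocks is applied.

We replace these parts by two short arguments. The first is that a perturbation of size
$\varepsilon$ moves the location of the maximum of Brownian motion with parabolic drift by about
$\varepsilon$ in mean. This is strong enough to absorb all approximation errors at once, and it
takes us directly to local variables of the kind used in~\cite{D07}. The first bound of this type
that we know of is Proposition~1 in~\cite{D02}, which gives a smaller power of $\varepsilon$.
Sharp linear bounds for general Gaussian processes were obtained recently by
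Ota~\cite[Theorem~1.1 and Example~3.4]{O26}; they imply the estimate that we need.
We derive that estimate directly from the strong Markov property and do not use~\cite{O26}.

The second argument is to add an independent random drift to the \emph{data}, so that the bridges
become Brownian motions. The modified statistic is asymptotically independent of the drift, and we
recover the original statistic by conditioning on the drift being small. Deducing a conditional
limit law from a joint one is an old device, see~\cite{S57,LC58,S89}. Combined with
Poissonization, it was applied to concave majorants of uniform samples in~\cite{GP83} and to
$L_p$-norms of empirical functionals in~\cite{BM95}. Here it needs no local limit theorem,
because the statistic is Lipschitz in the drift.

Section~\ref{sec:main} contains the theorem, a comparison with~\cite{DGL13}, including a correction
to the constants displayed there for $S_{n2}$, and the steps of the argument. The proofs are in the
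appendix. The bootstrap results of~\cite{DGL13} are not considered.

\section{Main results}
\label{sec:main}
We work under the null hypothesis, write $f$ for the common function, and put
$F(t)=\int_a^tf(x)\,\md x$. The $j$th sample has size $n_j=c_jn$, where the $c_j>0$ are fixed and
sum to one, and it yields a cadlag estimator $F_{nj}$ of $F$. Let $F_{n0}=\sum_jc_jF_{nj}$.
For $j=0,\ldots,J$, the estimator $\widehat f_{nj}$ is the left derivative of the least concave
majorant of $F_{nj}$. Our assumptions are as follows.
\begin{enumerate}
\item[(H1)]
On $[a,b]$, the derivative $f'$ is strictly negative and H\"older continuous with exponent
$\theta\in(1/2,1]$.
\item[(H2)]
The functions $L_1,\ldots,L_J$ have strictly positive, Lipschitz continuous derivatives on $[a,b]$.
\item[(H3)]
There are $q>6$ and independent processes $B_{n1},\ldots,B_{nJ}$, each a standard Brownian motion
or a standard Brownian bridge (in which case $L_j$ takes values in $[0,1]$), such that
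\[
\sup_{t\in[a,b]}\big|F_{nj}(t)-F(t)-n_j^{-1/2}B_{nj}(L_j(t))\big|=O_p(n^{-1+1/q}).
\]
\end{enumerate}
These follow from assumptions (A0), (A1), (A3) and (A4) in~\cite{DGL13}, where $\theta>3/4$ and
$L_j''$ is H\"older continuous. The moment condition (A2) of that paper is not needed.

Let $e_1,\ldots,e_J$ be the standard basis of $\R^J$, and define
\[
\rho_j(s)=\big(L_j'(s)/c_j\big)^{1/2}e_j,\quad j=1,\ldots,J,
\qquad
\rho_0(s)=\sum_{j=1}^Jc_j\rho_j(s).
\]
With $c_0=1$ and $L_0=\sum_{j\geq1}c_jL_j$, we have $|\rho_j|^2=L_j'/c_j$ for all $j=0,\ldots,J$.
For a standard two-sided Brownian motion $W$ in $\R^J$, let $Y_s(t)$ be the vector with coordinates
\begin{equation}
\label{eq:def Y}
Y_{sj}(t)=\argmax_{u\in\R}\big\{\rho_j(s)\cdot W(t+u)-u^2\big\},\qquad j=0,\ldots,J.
\end{equation}
On a given closed interval, Brownian motion with a continuous drift almost surely has at most one
maximizer~\cite[Lemma~2.6]{KP90}. In case of ties we take the greatest one. Finally, let
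$\Psi_1(y)=\sum_{1\leq i<j\leq J}|y_i-y_j|$ and $\Psi_2(y)=\sum_{j=1}^J|y_j-y_0|$.

\begin{theorem}
\label{th:main}
Suppose that {\rm(H1)--(H3)} hold. For $k=1,2$, the variable $n^{1/6}(n^{1/3}S_{nk}-m_k)$ converges
in distribution to $N(0,\sigma_k^2)$, where
\[
m_k=\int_a^b|4f'(s)|^{1/3}\,\E\Psi_k(Y_s(0))\,\md s,
\qquad
\sigma_k^2=8\int_a^b\!\int_0^\infty\cov\big(\Psi_k(Y_s(t)),\Psi_k(Y_s(0))\big)\,\md t\,\md s.
\]
\end{theorem}

To compare the constants with those in~\cite{DGL13}, fix $s$ and put
$\kappa_j=(L_j'(s)/c_j)^{1/3}$. Then $W_j^*(u)=\kappa_j^{-2}\rho_j(s)\cdot W(\kappa_ju)$ is a
standard Brownian motion, and
\[
Y_{sj}(t)=\kappa_j\zeta_j(t/\kappa_j),
\qquad\text{where }
\zeta_j(t)=\argmax_{u\in\R}\{W_j^*(t+u)-u^2\}.
\]
Since $W_1^*,\ldots,W_J^*$ are independent, the case $k=1$ is Theorem~1 in~\cite{DGL13}, with the
same constants. The case $k=2$ is Theorem~2 in that paper, up to two points. First,
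\begin{equation}
\label{eq:W0}
W_0^*(u)=\sum_{j=1}^J\left(\frac{c_jL_j'(s)}{L_0'(s)}\right)^{1/2}\gamma_j^{-1/2}W_j^*(\gamma_ju),
\qquad \gamma_j=\kappa_0/\kappa_j.
\end{equation}
This is the joint law used in the proof in~\cite[Section~5.2]{DGL13}. In the last step there, the
variables are standardized one at a time, and the factors $\gamma_j$ are missing from the resulting
statement. Remark~\ref{rem:scaling} in the appendix shows that they must be restored.

Second, the centering of $S_{n2}$ in~\cite{DGL13} depends on $n$ in general. It is defined in
Section~5.2 of that paper, in our notation, as follows. Put $h=n^{-1/3}$ and $d(s)=|f'(s)|/2$.
Extend $L_1,\ldots,L_J$ to increasing bijections of $\R$, take independent two-sided Brownian
motions $\beta_1,\ldots,\beta_J$, and define $\beta_0$ by
$\beta_0\circ L_0=\sum_{j\geq1}c_j^{1/2}\beta_j\circ L_j$. Then
$m_{n2}=\int_a^b|f'(s)|\,\E\Psi_2(\widehat V(s))\,\md s$, where
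\begin{equation}
\label{eq:def Vhat}
\widehat V_j(s)=\argmax_{v\in\R}
\Big\{(c_jh)^{-1/2}\beta_j\big(L_j(s)+hL_j'(s)v\big)-d(s)v^2\Big\},
\qquad j=0,\ldots,J.
\end{equation}
If the $L_j$ are proportional, then $m_{n2}=m_2$ by Brownian scaling. The next result shows that
Theorem~\ref{th:main} holds with either centering in all cases.
\begin{proposition}
\label{prop:centering}
Under {\rm(H1)} and {\rm(H2)}, $m_{n2}=m_2+O(n^{-1/3}(\log n)^5)$.
\end{proposition}

We now go through the steps that lead to Theorem~\ref{th:main}. The index $k$ is fixed and dropped
from the notation, and $c,C$ denote positive constants that do not depend on $n$ or $s$.
For a cadlag function $X$ on $[a,b]$, let $X^+(t)=\max\{X(t),X(t-)\}$, with $X^+(a)=X(a)$.
Let $\widehat x$ be the left derivative of the least concave majorant of $X$, and let $U_X(y)$ be
the greatest maximizer of $D_y(t)=X^+(t)-yt$.
\begin{lemma}
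\label{lem:switch}
For cadlag functions $X$, $X_1$ and $X_2$ on $[a,b]$, the following hold.
\begin{enumerate}
\item[\rm(i)]
$\int_a^b|\widehat x_1-\widehat x_2|\,\md t=\int_\R|U_{X_1}-U_{X_2}|\,\md y$.
\item[\rm(ii)]
$\int_y^\infty(U_X(z)-a)\,\md z=\max D_y-D_y(a)$ and
$\int_{-\infty}^y(b-U_X(z))\,\md z=\max D_y-D_y(b)$.
\item[\rm(iii)]
If $X_1-X_2$ is Lipschitz with constant $K$, then $|\widehat x_1-\widehat x_2|\leq K$ on $(a,b)$.
\end{enumerate}
\end{lemma}
Part~(i) reduces the problem to locations of maxima. These are controlled by the next lemma, in
which $\|\cdot\|_p$ is the norm in $L_p(\prob)$.
\begin{lemma}
\label{lem:stability}
Let $Z(u)=\alpha B(u)-du^2$, where $B$ is a standard two-sided Brownian motion and $\alpha,d$ range
over a compact subset of $(0,\infty)$. For $0<x\leq\infty$, let $V^x$ maximize $Z$ over $|u|\leq x$.
\begin{enumerate}
\item[\rm(i)]
For $0<x\leq y\leq\infty$, we have $\prob(|V^\infty|>x)\leq2\me^{-cx^3}$, $\|V^y\|_2\leq C$ and
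$\|V^y-V^x\|_2\leq C\me^{-cx^3}$.
\item[\rm(ii)]
Let $T\geq1$ and $\varepsilon>0$. If a random variable $\widetilde V$ satisfies
$|\widetilde V|\leq T$ and $Z(\widetilde V)\geq Z(V^T)-\varepsilon$ on an event $\Omega$, then
\[
\E\big[|\widetilde V-V^T|\ind_\Omega\big]\leq C\big(T^2\varepsilon+T\me^{-cT^3}\big).
\]
\end{enumerate}
\end{lemma}
In part~(ii), $\widetilde V$ and $\Omega$ may depend on $B$ in any way. To apply it we need Brownian
motions instead of bridges. Let $\xi=(\xi_1,\ldots,\xi_J)$ have independent coordinates, with
$\xi_j\sim N(0,1)$ if $B_{nj}$ is a bridge and $\xi_j=0$ otherwise. We take $\xi$ independent of all
the $F_{nj}$ and $B_{nj}$, and define
\begin{equation}
\label{eq:def X}
X_j=F_{nj}+n_j^{-1/2}\xi_jL_j,\quad j=1,\ldots,J,
\qquad
X_0=\sum_{j=1}^Jc_jX_j.
\end{equation}
Let $S_n'$ be the statistic~\eqref{eq:def S} computed from the $X_j$ instead of the $F_{nj}$.

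The processes $\beta_j(x)=B_{nj}(x)+\xi_jx$ are independent Brownian motions. From now on, $W$ is
the Brownian motion in $\R^J$ given on $[a,b]$ by $\md W_j=(L_j')^{-1/2}\md(\beta_j\circ L_j)$, and
continued independently outside $[a,b]$; only its increments will matter. By (H3), for
$j=0,\ldots,J$ and up to additive random constants,
\begin{equation}
\label{eq:representation}
X_j^+=F+n^{-1/2}N_j+R_j,
\qquad
N_j(t)=\int_a^t\rho_j\cdot\md W,
\qquad
\sup_{[a,b]}|R_j|=O_p(n^{-1+1/q}).
\end{equation}
In particular, the pooled sample needs no separate treatment. Put $T=\log n$, $\delta=hT$ and
$I_n=[a+\delta,b-\delta]$. For $s\in I_n$, let $W^s(u)=h^{-1/2}\{W(s+hu)-W(s)\}$ and
\[
Z_{sj}(u)=\rho_j(s)\cdot W^s(u)-d(s)u^2,
\qquad
V_j(s)=\argmax_{|u|\leq T}Z_{sj}(u),
\qquad
\eta(s)=|f'(s)|\Psi(V(s)).
\]
\begin{lemma}
\label{lem:local}
Under {\rm(H1)--(H3)}, $n^{1/3}S_n'=\int_{I_n}\eta(s)\,\md s+o_p(n^{-1/6})$.
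\end{lemma}
The variable $\eta(s)$ is at most $CT$ and is a function of the increments of $W$ on
$[s-\delta,s+\delta]$. It is unchanged when time is reversed around $s$. These properties yield the
following limit theorem.
\begin{lemma}
\label{lem:clt}
Let $\Gamma_n=n^{1/6}\big(\int_{I_n}\eta(s)\,\md s-m\big)$. Under {\rm(H1)} and {\rm(H2)},
$(\Gamma_n,\xi)$ converges in distribution to $(\Gamma,\xi)$, where $\Gamma\sim N(0,\sigma^2)$ is
independent of $\xi$.
\end{lemma}
Theorem~\ref{th:main} then follows by conditioning on $|\xi|$ being small. This leaves the law of
$S_n$ unchanged and, by Lemma~\ref{lem:switch}(iii), brings $S_n'$ close to $S_n$.

\section{Appendix}
\label{sec:appendix}
\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
The least concave majorant of $X^+$ is continuous on $[a,b]$ and coincides with that of $X$ on
$[a,b)$. It touches $X^+$ at $a$, at $b$, and at $U_X(y)$, which is the last point where it has a
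supporting line of slope $y$. This gives the usual switch relation: for $t\in(a,b)$,
$\widehat x(t)\geq y$ if and only if $U_X(y)\geq t$. Hence both sides of~(i) are the area between
the graphs of $\widehat x_1$ and $\widehat x_2$. Likewise,
\[
\int_y^\infty(U_X(z)-a)\,\md z=\int_a^{U_X(y)}(\widehat x(t)-y)\,\md t=D_y(U_X(y))-D_y(a),
\]
and the other half of~(ii) is symmetric. In~(iii), $X_1^+(t)-(y+K)t$ is the sum of $X_2^+(t)-yt$ and
a nonincreasing function, so that $U_{X_1}(y+K)\leq U_{X_2}(y)$ for all $y$. By the switch relation,
$\widehat x_1\leq\widehat x_2+K$. Now exchange $X_1$ and $X_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
(i) If $V^\infty>x$, then $B(u)/u\geq dx/\alpha$ for some $u>x$. Since $vB(1/v)$ is a Brownian
motion, the reflection principle bounds the probability of this by $\exp(-d^2x^3/(2\alpha^2))$.
The left tail is the same. The other two bounds follow from $|V^y|\leq|V^\infty|$ and
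$|V^y-V^x|\leq2|V^\infty|\ind\{|V^\infty|>x\}$.

(ii) Let $A=\{u:Z(u)\geq\max_\R Z-\varepsilon\}$. For $|r|\leq T$, let $E_r$ be the event that $A$
meets both $[-T,r]$ and $[r,T]$. On $\Omega\cap\{|V^\infty|\leq T\}$, both $\widetilde V$ and $V^T$
lie in $A$, so that $E_r$ occurs for every $r$ between them. Therefore
\[
\E\big[|\widetilde V-V^T|\ind_\Omega\big]\leq\int_{-T}^T\prob(E_r)\,\md r+2T\,\prob(|V^\infty|>T),
\]
and it suffices to show that $\prob(E_r)\leq CT\varepsilon$. Consider
\[
\tau=\inf\Big\{u\geq r:Z(u)\geq\max_{[-T,r]}Z-\varepsilon\Big\},
\]
which is a stopping time for the Brownian motion $B(u)-B(-T)$, $u\geq-T$. On $E_r$ we have
$\tau\leq T$ and $Z(\tau)\geq\max_\R Z-2\varepsilon$, so that $Z(\tau+v)-Z(\tau)\leq2\varepsilon$
for all $v\geq0$. Moreover, $(\tau+v)^2-\tau^2\leq3Tv$ for $\tau\leq T$ and $0\leq v\leq1$.
Put $K=3dT/\alpha$ and $y=2\varepsilon/\alpha$. The strong Markov property and the classical
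formula for the maximum of Brownian motion with linear drift give
\[
\prob(E_r)\leq\prob\Big(\max_{0\leq v\leq1}\{B(v)-Kv\}\leq y\Big)
=\Phi(K+y)-\me^{-2Ky}\Phi(K-y)\leq(1+2K)y,
\]
where $\Phi$ is the standard normal distribution function.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\Omega_n$ be the event that $|W(t)-W(s)|\leq T(|t-s|\vee h)^{1/2}$ for all $s,t\in[a,b]$.
Each such pair $s,t$ lies in an interval of length $\ell\leq3(|t-s|\vee h)$ with endpoints in
$a+h\mathbb Z$, and $O(h^{-2})$ such intervals suffice. On any one of them, the oscillation of $W$
exceeds $T(\ell/3)^{1/2}$ with probability at most $C\me^{-cT^2}$. Hence
$\prob(\Omega_n^c)=O(n^{-1})$. Since $\rho_j$ is Lipschitz, integration by parts gives
\[
N_j(t)-N_j(s)=\rho_j(s)\cdot\{W(t)-W(s)\}+\int_s^t\rho_j'(r)\cdot\{W(t)-W(r)\}\,\md r.
\]
Thus, on $\Omega_n$, whenever $s\in I_n$ and $s+hu\in[a,b]$,
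\begin{equation}
\label{eq:freeze}
\big|h^{-1/2}\{N_j(s+hu)-N_j(s)\}-\rho_j(s)\cdot W^s(u)\big|\leq Ch|u|\,T(|u|\vee1)^{1/2}.
\end{equation}

Let $\Omega_n'$ be the part of $\Omega_n$ on which $\sup|R_j|\leq Tn^{-1+1/q}$ for all $j$, so that
$\prob(\Omega_n')\to1$. Write $U_j=U_{X_j}$. For $s\in I_n$, the point
$\widetilde V_j(s)=\{U_j(f(s))-s\}/h$ maximizes
\[
Q_{sj}(u)=h^{-2}\big\{X_j^+(s+hu)-X_j^+(s)-f(s)hu\big\},\qquad s+hu\in[a,b].
\]
We insert~\eqref{eq:representation}, and use~\eqref{eq:freeze}, $h|u|\leq b-a$, and Taylor's formula
for $F$. On $\Omega_n'$ this gives
\begin{align}
Q_{sj}(u)&\leq CT(|u|\vee1)^{1/2}-cu^2,\label{eq:global}\\
\sup_{|u|\leq T}|Q_{sj}(u)-Z_{sj}(u)|&\leq\varepsilon_n
:=C\big(Tn^{-1/3+1/q}+h^\theta T^{2+\theta}+hT^{5/2}\big).\label{eq:local}
\end{align}
The three terms in $\varepsilon_n$ come from $R_j$, $F$ and $N_j$, respectively. Because $q>6$ and
$\theta>1/2$, we have $T^2\varepsilon_n=o(n^{-1/6})$.

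For large $n$, \eqref{eq:global} shows that $Q_{sj}(u)<0=Q_{sj}(0)$ when $|u|\geq T$. So
$|\widetilde V_j(s)|\leq T$ on $\Omega_n'$, and then
$Z_{sj}(\widetilde V_j(s))\geq Z_{sj}(V_j(s))-2\varepsilon_n$ by~\eqref{eq:local}.
Lemma~\ref{lem:stability}(ii) now yields
\begin{equation}
\label{eq:one step}
\sup_{s\in I_n}\E\big[|\widetilde V_j(s)-V_j(s)|\ind_{\Omega_n'}\big]=o(n^{-1/6}).
\end{equation}

By Lemma~\ref{lem:switch}(i), $S_n'=\int_\R\Psi(U_0(y),\ldots,U_J(y))\,\md y$. On $\Omega_n'$,
\eqref{eq:local} implies that $|Q_{sj}|\leq CT^2$ on $[-T,T]$. Hence, by Lemma~\ref{lem:switch}(ii)
with $s=a+\delta$,
\[
\int_{f(a+\delta)}^\infty(U_j(y)-a)\,\md y=h^2\big\{Q_{sj}(\widetilde V_j(s))-Q_{sj}(-T)\big\}
\leq Ch^2T^2.
\]
In the same way, $\int_{-\infty}^{f(b-\delta)}(b-U_j(y))\,\md y\leq Ch^2T^2$. So the levels $y$
outside $f(I_n)$ contribute at most $Ch^2T^2$ to $S_n'$. Substituting $y=f(s)$ in the remaining
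integral, we obtain on $\Omega_n'$
\[
n^{1/3}S_n'=\int_{I_n}|f'(s)|\Psi(\widetilde V(s))\,\md s+O(hT^2).
\]
As $\Psi$ is Lipschitz, the lemma follows from~\eqref{eq:one step} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
If $B_{nj}$ is a bridge, then $\xi_j=\beta_j(1)$ is the sum of $\int_a^b(L_j')^{1/2}\md W_j$ and a
normal variable independent of $W$. By the Cram\'er--Wold device, it therefore suffices to show that
$\lambda\Gamma_n+G$ converges in distribution to $N(0,\lambda^2\sigma^2+\var\,G)$, for every
$\lambda\in\R$ and every $G=\int_a^bg\cdot\md W$ with $g$ deterministic and Lipschitz.
We check that the cumulants converge.

\emph{Mean and variance of $\Gamma_n$.}
For $0<x\leq\infty$, let $\eta_s^x(r)=|f'(s)|\Psi(v_0,\ldots,v_J)$, where $v_j$ maximizes
$\rho_j(s)\cdot W(r+u)-d(s)u^2$ over $|u|\leq x$. By Brownian scaling, $(\eta(s),\eta(s+hr))$ has
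the law of $(\eta_s^T(0),\eta_{s+hr}^T(r))$. Also by scaling, with $\ell=d(s)^{-2/3}$, the process
$t\mapsto\eta_s^\infty(\ell t)$ has the law of $t\mapsto|4f'(s)|^{1/3}\Psi(Y_s(t))$. Since
$\ell\,|4f'(s)|^{2/3}=4$,
\[
m=\int_a^b\E\eta_s^\infty(0)\,\md s,
\qquad
\sigma^2=2\int_a^b\!\int_0^\infty\cov\big(\eta_s^\infty(0),\eta_s^\infty(r)\big)\,\md r\,\md s.
\]
Lemma~\ref{lem:stability}(i) gives $\|\eta_s^x(r)\|_2\leq C$ and
$\|\eta_s^y(r)-\eta_s^x(r)\|_2\leq C\me^{-cx^3}$ for $x\leq y$. In particular,
\begin{equation}
\label{eq:mean}
\int_{I_n}\E\eta(s)\,\md s=m+O(\delta),
\end{equation}
so that $\E\Gamma_n\to0$. Next, $\eta_s^x(0)$ and $\eta_t^x(r)$ become independent when $x$ is
replaced by $x\wedge(r/2)$. Hence $|\cov(\eta_s^x(0),\eta_t^x(r))|\leq C\me^{-cr^3}$, uniformly in
$s$, $t$ and $x$, and $\sigma^2$ is finite.

As $t\to s$, the functions that define $\eta_t^\infty(r)$ converge uniformly on compacta, and their
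maximizers stay bounded because $W(u)=o(u^2)$. The limits have unique maximizers, so
$\eta_t^\infty(r)\to\eta_s^\infty(r)$ almost surely. The tail bound in
Lemma~\ref{lem:stability}(i) turns this into convergence in $L_2$, whence
$\|\eta_{s+hr}^T(r)-\eta_s^\infty(r)\|_2\to0$. By dominated convergence,
\[
\var\,\Gamma_n
=2\int_{I_n}\int_0^{(b-\delta-s)/h}\cov\big(\eta_s^T(0),\eta_{s+hr}^T(r)\big)\,\md r\,\md s
\to\sigma^2.
\]

\emph{Covariance with $G$.}
The reflection $W^s(u)\mapsto W^s(-u)$ preserves the law of $W^s$. It changes the sign of $V(s)$, so
it leaves $\eta(s)$ unchanged, and it changes the sign of $W(s+\delta)-W(s-\delta)$. This increment
is therefore uncorrelated with $\eta(s)$. The increments outside $[s-\delta,s+\delta]$ are
independent of $\eta(s)$, so the Cauchy--Schwarz inequality gives
\[
\cov(\eta(s),G)=\E\left[\eta(s)\int_{s-\delta}^{s+\delta}\{g(t)-g(s)\}\cdot\md W(t)\right]
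=O(\delta^{3/2}).
\]
Hence $\cov(\Gamma_n,G)=O(n^{1/6}\delta^{3/2})\to0$.

\emph{Higher cumulants.}
We use the standard argument for locally dependent sums; see, e.g.,~\cite{J88}. Divide $[a,b]$ into
consecutive intervals $H_i$ of length $\delta$, the last one possibly shorter. Up to a constant,
$\lambda\Gamma_n+G$ is the sum of the variables
\[
\chi_i=\lambda n^{1/6}\int_{H_i\cap I_n}\eta(s)\,\md s+\int_{H_i}g\cdot\md W.
\]
They form a $2$-dependent sequence, with
$\|\chi_i\|_p\leq C_p(n^{1/6}\delta T+\delta^{1/2})=O(n^{-1/6}T^2)$ for each $p$. The joint cumulant
of $\chi_{i_1},\ldots,\chi_{i_p}$ vanishes unless the ordered indices have gaps of at most $2$, and
this leaves $O(\delta^{-1})$ terms. The $p$th cumulant of the sum is thus
$O(\delta^{-1}n^{-p/6}T^{2p})$, which tends to zero for $p\geq3$. The method of moments completes
the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
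Let $\Delta_n=n^{1/6}(n^{1/3}S_n-m)$ and $\Delta_n'=n^{1/6}(n^{1/3}S_n'-m)$. By
Lemmas~\ref{lem:local} and~\ref{lem:clt}, $(\Delta_n',\xi)$ converges in distribution to
$(\Gamma,\xi)$. By~\eqref{eq:def X}, each $X_j-F_{nj}$ is Lipschitz with constant $Cn^{-1/2}|\xi|$,
so Lemma~\ref{lem:switch}(iii) gives $|\Delta_n-\Delta_n'|\leq C|\xi|$.

Fix $\lambda\in\R$ and $x>0$. The event $A=\{|\xi|\leq x\}$ has positive probability and is
independent of $\Delta_n$. Therefore
\[
\Big|\E\me^{i\lambda\Delta_n}-\E\big[\me^{i\lambda\Delta_n'}\mid A\big]\Big|
=\Big|\E\big[\me^{i\lambda\Delta_n}-\me^{i\lambda\Delta_n'}\mid A\big]\Big|\leq C|\lambda|x.
\]
Since $\Gamma$ is independent of $\xi$ and $\prob(|\xi|=x)=0$, we have
$\E[\me^{i\lambda\Delta_n'}\mid A]\to\me^{-\lambda^2\sigma^2/2}$. Letting $n\to\infty$ and then
$x\downarrow0$ proves the theorem.
\qed

\subsection{The constants for the pooled statistic}
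This subsection is needed only for the comparison with~\cite{DGL13}.

\begin{proof}[Proof of Proposition~\ref{prop:centering}]
In~\eqref{eq:def Vhat}, use the Brownian motions $\beta_j$ from which $W$ was constructed, extended
to $\R$. Then $N_j-c_j^{-1/2}\beta_j\circ L_j$ is constant on $[a,b]$, for $j=0,\ldots,J$.
Fix $j$ and $s\in I_n$, and let $\psi(u)=\{L_j(s+hu)-L_j(s)\}/(hL_j'(s))$. By (H2),
$|\psi(u)-u|\leq ChT^2$ for $|u|\leq T$. At $v=\psi(u)$, the process in~\eqref{eq:def Vhat} equals,
up to an additive constant,
\[
h^{-1/2}\{N_j(s+hu)-N_j(s)\}-d(s)\psi(u)^2.
\]
On $\Omega_n$, this is within $ChT^3$ of $Z_{sj}(u)$ for $|u|\leq T$, by~\eqref{eq:freeze}.
So for large $n$, on $\Omega=\Omega_n\cap\{|\widehat V_j(s)|\leq T/2\}$, we have
$\widehat V_j(s)=\psi(\widetilde V)$ with $|\widetilde V|\leq T$ and
$Z_{sj}(\widetilde V)\geq Z_{sj}(V_j(s))-ChT^3$. Lemma~\ref{lem:stability}(ii) gives
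$\E[|\widehat V_j(s)-V_j(s)|\ind_\Omega]\leq ChT^5$.

Each $\beta_j$, including $\beta_0$, has the increments of a standard Brownian motion, so
Lemma~\ref{lem:stability}(i) applies to $\widehat V_j(s)$ for all $s\in[a,b]$. Hence
$\|\widehat V_j(s)\|_2\leq C$ and $\prob(\Omega^c)=O(n^{-1})$, and $\Omega^c$ contributes
$O(n^{-1/2})$ to $\E|\widehat V_j(s)-V_j(s)|$. It follows that
$m_{n2}=\int_{I_n}\E\eta(s)\,\md s+O(hT^5)$, and we conclude by~\eqref{eq:mean}.
\end{proof}

\begin{remark}
\label{rem:scaling}
For proportional $L_j$, the statement of Theorem~2 in~\cite{DGL13} prescribes the value of $m_2$
obtained by putting $\gamma_j=1$ in~\eqref{eq:W0}. This value can be wrong. Take $J=2$,
$c_1=c_2=1/2$, $L_1(t)=t$ and $L_2(t)=\tau t$, as in a regression model with error variances $1$
and~$\tau$, and let $\tau\downarrow0$. Then $\E\Psi_2(Y_s(0))$ tends to $\E|Y_1-Y_0|+\E|Y_0|$, where
\[
Y_1=\argmax_u\{2^{1/2}W_1(u)-u^2\},\qquad Y_0=\argmax_u\{2^{-1/2}W_1(u)-u^2\}.
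\]
These variables have opposite signs with positive probability: consider paths close to one that
vanishes apart from narrow peaks of height $2$ at $u=1$ and height $5$ at $u=-2$. The limit
therefore strictly exceeds $\E|Y_1|$. With $\gamma_j=1$, the pair $(Y_1,Y_0)$ is replaced by
$(2^{1/3}\zeta_1(0),2^{-1/3}\zeta_1(0))$, and the limit equals $\E|Y_1|$. So the two values of $m_2$
differ for small $\tau$.
\end{remark}

\end{document}
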